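\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\xb}{\bar{x}}
\newcommand{\db}{\bar{\delta}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}

\title{Vector Bundles on the Quantum Complex Projective Space $CP_q(N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vector bundles on the quantum projective space $CP_q(N)$ are studied for $q$ not a root of unity. In every dimension, maps between them behave as they do on a curve. Two general hyperplanes do not meet, and indecomposable bundles exist in every rank, so the analogue of Hartshorne's splitting conjecture fails already in rank one. Every $K$-theory class of rank at least two is the class of an algebraic bundle, and every topological bundle of such rank is holomorphic. The explanation is found in the Poisson limit. On an arbitrary quantization of a smooth projective variety, the dimension that controls the degeneracy of general maps is that of the zero locus of the Poisson structure.
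\end{abstract}

\section{Introduction}

In \cite{CHZ} Chu, Ho and Zumino described $CP_q(N)$ as a quantum K\"ahler manifold and carried over to it the first constructions of projective geometry. The next objects one wants on such a space are its holomorphic vector bundles. On the ordinary space $\PP^N$ these are the subject of two old problems \cite{OSS}. The first asks whether a bundle of small rank must be a sum of the line bundles $\cO(n)$. Hartshorne conjectured that this is so in rank two for $N\geq 7$ \cite{Har}. The second asks which topological bundles are algebraic; for $N\leq 3$ all of them are \cite{AR,OSS}. Here we take up both problems in the quantum case, for every $N\geq 2$. Except in Sec.~\ref{Poisson}, $q$ is a nonzero complex number which is not a root of unity.

Sec.~\ref{variety} contains the definitions. In Sec.~\ref{inter} we show that two general hyperplanes of $CP_q(N)$ do not meet, and we prove the following two statements.
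\begin{quote}
{\bf (I)} {\em Let $M$ and $M'$ be vector bundles on $CP_q(N)$ with $\rk M>\rk M'$. For all large $n$, a general map $M\to M'(n)$ is an epimorphism.}

{\bf (II)} {\em For every $k\geq 1$ there are indecomposable vector bundles of rank $k$ on $CP_q(N)$ other than the $\cO(n)$. Already in rank one, all but one of the $N-1$ intermediate cohomology modules can be prescribed arbitrarily.}
\end{quote}
Classically (I) requires a difference of ranks at least $N$. In Secs.~\ref{chern} and \ref{holo} we turn to the second problem.
\begin{quote}
{\bf (III)} {\em Every class of rank at least two in $K_0(CP_q(N))$ is the class of a vector bundle, and this is false in rank one. For $0<q<1$, every finitely generated projective module of rank at least two over the $C^*$-algebra of $CP_q(N)$ is the completion of a holomorphic bundle with polynomial coefficients.}
\end{quote}
In Sec.~\ref{Poisson} we explain these results by the classical limit and pass to arbitrary quantizations.
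\begin{quote}
{\bf (IV)} {\em Consider a quantization of a smooth projective variety $X$. Let $Z$ be the zero locus of its Poisson structure and put $d=\max(1,\dim Z)$. If $M$ and $M'$ are quantizations of vector bundles on $X$ and $\rk M-\rk M'\geq d$, then for all large $n$ a general map $M\to M'(n)$ is an epimorphism. If $X=\PP^N$, there are indecomposable vector bundles of every rank $k\geq d$ other than the $\cO(n)$, and every class of rank greater than $d$ is the class of a vector bundle.}
\end{quote}
The bound on $\rk M-\rk M'$ is sharp for every $d$. One has $d=1$ for $CP_q(N)$ and for the elliptic deformations of Sklyanin type, and (IV) applies also to quantum Grassmannians and flag manifolds.

Statement (IV) concerns a formal deformation parameter, and its first part concerns bundles whose classical limit is locally free. Statement (I) has neither restriction. We do not determine which classes of rank one occur, and nothing is claimed about the two classical problems themselves.

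Nontrivial bundles of rank one are well known on noncommutative projective {\em planes} \cite{LB,KKO,DV,NS}, and \cite{KKO} also constructs instanton bundles on a noncommutative $\PP^3$. We know of no earlier construction of this kind in arbitrary dimension. The point modules of $CP_q(N)$ are described in \cite{BDL}. Criteria in terms of base points, related to the one in Sec.~\ref{lines}, are given in \cite{Van} for normalizing sequences. The affine model for (I) is Stafford's theorem on the Weyl algebras \cite{St}. The idea of combining Gabber's theorem \cite{Ga} with the scarcity of coisotropic subvarieties in a general subvariety is due to Bernstein and Lunts \cite{BL}, who used it for hypersurfaces. Lowering the rank while keeping cohomology fixed goes back to Bruns \cite{Br}. Holomorphic structures on the standard line bundles of $CP_q(N)$ are treated in \cite{KM}, and bundles on $CP_q(1)$ in \cite{AKL}.

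\section{$CP_q(N)$ as a Projective Variety}\label{variety}

\subsection{Sheaves}

The holomorphic homogeneous coordinates $x_0,\dots,x_N$ of \cite{CHZ} generate the graded algebra $A$ with relations
\begin{equation}\label{xx}
x_ix_j=q\,x_jx_i,\qquad i<j .
\end{equation}
We recall that $A$ is a noetherian domain with Hilbert series $(1-t)^{-N-1}$ and global dimension $N+1$, and that on both sides
\begin{equation}\label{gor}
\Ext^p_A(\C,A)=0\quad (p\neq N+1),\qquad \dim \Ext^{N+1}_A(\C,A)=1 .
\end{equation}

Following \cite{AZ}, a {\em sheaf} on $CP_q(N)$ is a module taken modulo finite dimensional modules.\footnote{Modules are graded and finitely generated, and are right modules unless we say otherwise. Everything in Secs.~\ref{variety} and \ref{inter} holds equally for left modules. We write $M(n)_m=M_{n+m}$ and $M^\vee=\Hom_A(M,A)$.} The sheaf of $A(n)$ is $\cO(n)$. A map of modules is called an {\em epimorphism} if its cokernel is finite dimensional. This happens exactly when the map is onto in some degree larger than the degrees of the generators of the target. Hence, in a linear space of maps, the epimorphisms form a Zariski open set. ``General'' means belonging to a nonempty Zariski open set.

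A finite free resolution shows that the Hilbert series of $M$ is $P_M(t)/(1-t)^{N+1}$, with $P_M$ an integral Laurent polynomial. The {\em class} of $M$ is the image of $P_M$ in
\begin{equation}\label{K0}
K_0=\Z[t,t^{-1}]/(1-t)^{N+1},
\end{equation}
which is the Grothendieck group of sheaves \cite{MS}. The {\em rank} is $P_M(1)$, and $\cO(-n)$ has class $t^n$. The group (\ref{K0}) is the same as for $q=1$, so to give a class is to give a rank and Chern classes.

\subsection{Vector Bundles}\label{bundles}

As in \cite{KKO}, $M$ is a {\em vector bundle} if $\Ext^p_A(M,A)$ is finite dimensional for all $p>0$. For $q=1$ this is local freeness. By (\ref{gor}) the condition depends only on the sheaf. So do the modules
\begin{equation}\label{intermed}
\Ext^p_A(M,A),\qquad 1\leq p\leq N-1 ,
\end{equation}
which are the Serre duals of the intermediate cohomology modules. They vanish for a sum of sheaves $\cO(n)$.

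Let $M$ be a vector bundle. Induction on the projective dimension of a module $T$ gives
\begin{equation}\label{serre}
\dim\Ext^p_A(M,T)<\infty\qquad\text{for all $p>0$ and all $T$.}
\end{equation}
The long exact sequence of $\Ext$ shows that the kernel of an epimorphism of vector bundles is a vector bundle. It also shows that the dual of the resulting short exact sequence of sheaves is exact.

Now take a finite free resolution $P_\bullet$ of $M$. The sequence
\[
0\to M^\vee\to P_0^\vee\to P_1^\vee\to\cdots\to 0
\]
is exact as a sequence of sheaves. Break it into short exact sequences, starting from the right, and dualize them. It follows that $M\to M^{\vee\vee}$ is an isomorphism of sheaves. Since $M^{\vee\vee}$ is a dual, we may replace $M$ by it and assume that
\begin{equation}\label{refl}
M=\ker(F_0\to F_1),\qquad F_0,F_1\ \text{free}.
\end{equation}

The quotient $\bar A=A/Ax_k$ is the algebra (\ref{xx}) with one variable fewer. We claim that {\em the restriction $M/Mx_k$ is a vector bundle over $\bar A$, whose class is that of $M$ reduced modulo $(1-t)^N$.} Indeed, under (\ref{refl}) the element $x_k$ acts injectively on $M$, so $P_\bullet\otimes_A\bar A$ is a free resolution of $M/Mx_k$. This gives the class. It also gives
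\[
\Ext^p_{\bar A}(M/Mx_k,\bar A)=\Ext^p_A(M,\bar A),
\]
which is finite dimensional for $p>0$ by (\ref{serre}).

\subsection{Bundles Defined by Matrices}\label{matrices}

Let $\psi$ be a matrix of forms $\psi_{ij}\in A_{a_j-b_i}$. Acting on columns, it defines a map
\begin{equation}\label{psi}
\psi:\ \bigoplus_{j=1}^{s}A(-a_j)\longrightarrow\bigoplus_{i=1}^{s+k}A(-b_i).
\end{equation}
We call $\psi$ {\em nondegenerate} if the dual map $w\mapsto w\psi$ on rows is an epimorphism of left modules.

Suppose this is so. If $\psi v=0$, then $v$ is killed by all rows of high degree, so $v=0$. Thus (\ref{psi}) is a free resolution of $E=\coker\psi$. The module $\Ext^1_A(E,A)$ is the cokernel of the dual map, and the higher $\Ext$ vanish. Therefore $E$ is a vector bundle of rank $k$, with class
\begin{equation}\label{classE}
\sum_i t^{b_i}-\sum_j t^{a_j}.
\end{equation}

Consider in particular a nondegenerate column of $k+1$ linearly independent forms $f_0,\dots,f_k$ of the same degree $e>0$, with all $b_i=0$. Then {\em $E$ is indecomposable and is not one of the $\cO(n)$.}

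The second assertion holds because $\Ext^1_A(E,A)$ is a shift of $A/\sum Af_i\neq0$. For the first, (\ref{gor}) and (\ref{psi}) give $\Ext^p_A(\C,E)=0$ for $p=0,1$. Hence the sheaf and the module $E$ have the same endomorphisms. The minimal presentation of $E$ has a single relation, so in a nontrivial decomposition one summand would be free. Projection onto a copy of $A$ in that summand would give a linear relation among the $f_i$ with constant coefficients, which is excluded.

\section{Quantum Intersections}\label{inter}

\subsection{The Coordinate Lines}\label{lines}

For $i<j$ the restriction of a module $M$ to the coordinate line $(ij)$ is
\[
M^{ij}=M\Big/\sum_{k\neq i,j}Mx_k .
\]
It is a module over the algebra $A^{ij}$ generated by $x_i$ and $x_j$.

These lines are classical. If the action of $x_j$ on the part of degree $n$ is multiplied by $q^{-n}$, the two generators commute. This twist \cite{Zh} identifies graded $A^{ij}$-modules with graded modules over a commutative polynomial ring in two variables. It takes free modules to free modules, and monomial matrix entries to nonzero multiples of the same monomials. By Sec.~\ref{bundles}, a vector bundle on $CP_q(N)$ thus restricts to an ordinary vector bundle of the same rank on each of these copies of $\PP^1$.

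The basic fact about $CP_q(N)$ is that the coordinate lines detect every nonzero sheaf:
\begin{equation}\label{skeleton}
\dim M^{ij}<\infty\ \text{ for all } i<j\quad\Longrightarrow\quad \dim M<\infty .
\end{equation}

We prove this by induction on $N$, the case $N=1$ being empty. For $N\geq 2$, the induction hypothesis shows that every $M/Mx_k$ is finite dimensional. So each $x_k$ maps $M_n$ onto $M_{n+1}$ for large $n$. Then $\dim M_n$ is eventually a constant $e$, and these maps are eventually bijective.

Choose bases and let $D_k(n)\neq0$ be their determinants. From (\ref{xx}),
\[
D_i(n)D_j(n+1)=q^e\,D_j(n)D_i(n+1),\qquad i<j .
\]
The ratios $r_k=D_k(n+1)/D_k(n)$ therefore satisfy $r_1=q^er_0$, $r_2=q^er_1$ and $r_2=q^er_0$. Hence $q^e=1$. Since $q$ is not a root of unity, $e=0$, which proves (\ref{skeleton}).

Restriction commutes with cokernels. Consequently {\em a map is an epimorphism as soon as its restrictions to the coordinate lines are epimorphisms.}

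For example, let $f=\sum\alpha_ix_i$ and $g=\sum\beta_ix_i$. Then
\begin{equation}\label{hyper}
\dim A/(Af+Ag)<\infty\quad\Longleftrightarrow\quad
\alpha_i\beta_j-\alpha_j\beta_i\neq0\ \text{ for all } i<j .
\end{equation}
Two general hyperplanes of $CP_q(N)$ have empty intersection, however large $N$ may be. The cokernel $E$ of the column $(f,g)$ is a vector bundle of rank one and class $2-t$ which is not one of the $\cO(n)$.

The pencil spanned by $f$ and $g$ can be recovered from $\Ext^1_A(E,A)$. Up to the automorphisms that rescale the $x_i$, these bundles are therefore classified by the anharmonic ratios of the $N+1$ distinct points $(\alpha_i:\beta_i)$ of an ordinary line.

\subsection{General Maps}

We now prove (I). Apply (\ref{serre}) to the kernel of $M'\to M'^{\,ij}$. It shows that the restriction map
\begin{equation}\label{res}
\Hom_A(M,M')_n\longrightarrow\Hom_{A^{ij}}(M^{ij},M'^{\,ij})_n
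\end{equation}
is onto for large $n$. For large $n$ the right side is the space of all maps $F\to F'(n)$, where $F$ and $F'$ are the corresponding bundles on $\PP^1$.

Both $F$ and $F'$ are sums of line bundles, and $\rk F>\rk F'$. For large $n$, a matrix with powers of one coordinate on the diagonal and powers of the other next to the diagonal gives a surjection $F\to F'(n)$. Thus the epimorphisms form a nonempty open set on the right of (\ref{res}), and its inverse image on the left is nonempty and open. There are finitely many lines. A map in the intersection of these open sets is an epimorphism by (\ref{skeleton}). This proves (I).

Taking $M=\cO^{r+1}$, we see that a bundle of rank $r$ is generated, after a twist, by $r+1$ sections. Taking $M'=\cO$ and passing repeatedly to the kernel, we see that every vector bundle on $CP_q(N)$ is an iterated extension of bundles of rank one.

Next we prove (II). For $k\geq1$ and $e$ large, $k+1$ general forms of degree $e$ are linearly independent. By (I), applied to left modules, they form a nondegenerate column. Sec.~\ref{matrices} then gives an indecomposable bundle of rank $k$.

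The precise form of the second assertion of (II) is this. {\em Given finite dimensional graded left modules $H_1,\dots,H_{N-2}$, there is a vector bundle $E$ of rank one with}
\begin{equation}\label{prescr}
\Ext^p_A(E,A)\cong H_p,\qquad 1\leq p\leq N-2 .
\end{equation}

By (\ref{gor}), the dual of a free resolution of $H_p$ resolves the right module $\Ext^{N+1}_A(H_p,A)$. The syzygy module of order $N+1-p$ of the latter has $\Ext^p(\,\cdot\,,A)=H_p$ and no other $\Ext$ in positive degree. The sum $M$ of these syzygy modules and $A$ is a vector bundle satisfying (\ref{prescr}).

If $\rk M\geq2$, choose an epimorphism $M\to A(n)$ with kernel $M_1$ and image $I$. By (\ref{gor}), $\Ext^p_A(I,A)=0$ for $1\leq p\leq N-1$. Hence $M_1$ is a vector bundle of rank $\rk M-1$ that still satisfies (\ref{prescr}). Repeating this step we arrive at rank one.

\section{Chern Classes}\label{chern}

We first write an arbitrary class in a form adapted to (\ref{classE}). With Sec.~\ref{Poisson} in mind we keep two parameters $k,\nu\geq1$. We claim that {\em every class $\xi$ of rank $r>k$ can be written as}
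\begin{equation}\label{band}
\xi=\sum_{i=1}^{s+r}t^{b_i}-\sum_{j=1}^{s}t^{a_j},
\qquad a_j-b_i\geq\nu\quad\text{for } i\leq j+k .
\end{equation}

For integers $\mu\geq\max(2,\nu)$, $l\geq1$ and $c$, consider the product of Prouhet type
\begin{equation}\label{block}
\pm\,t^c\,(1-t^{\mu})(1-t^{\mu^2})\cdots(1-t^{\mu^l}).
\end{equation}
In its expansion the exponents are distinct, and consecutive exponents differ by at least $\mu$. Taken in increasing order, the terms fall into consecutive pairs $\pm(t^e-t^{e+\mu})$. Modulo $(1-t)^{l+1}$ the product (\ref{block}) equals
\[
\pm\,\mu^{l(l+1)/2}\,(1-t)^l ,
\]
whatever the value of $c$. Since $\mu$ and $\mu+1$ are coprime, every integer multiple of $(1-t)^l$ is congruent modulo $(1-t)^{l+1}$ to a finite sum of such products, in which the shifts $c$ can be chosen freely.

Start from the constant $r$, which agrees with $\xi$ modulo $1-t$, and correct it successively in the orders $l=1,\dots,N$. Each time, choose $c$ to exceed all the preceding exponents by at least $\nu$. The result is
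\[
\xi=r+\sum_{j=1}^{s}\pm\,(t^{e_j}-t^{e'_j}),\qquad 0<e_1<e_1'<e_2<e_2'<\cdots,
\]
with all gaps at least $\nu$.

Put $b_1=\dots=b_r=0$. In the $j$-th pair call the exponent of the positive term $b_{r+j}$ and that of the negative term $a_j$. If $i\leq j+k$, then $i<r+j$, so $b_i$ is zero or belongs to an earlier pair. This proves (\ref{band}).

By a {\em band matrix} we mean a matrix (\ref{psi}) with these $a_j$ and $b_i$, whose entries vanish unless $j\leq i\leq j+k$. The entries in the band have degree at least $\nu$. If some band matrix $\psi$ is nondegenerate, then
\begin{equation}\label{realize}
\coker\psi\ \oplus\bigoplus_{i>s+k}\cO(-b_i)
\end{equation}
is a vector bundle of class $\xi$.

On $CP_q(N)$ take $k=\nu=1$. On any one coordinate line, the band matrix with powers of the first coordinate on the diagonal and powers of the second below it has maximal rank at every point, so it is nondegenerate there. By openness a general band matrix is nondegenerate on all the coordinate lines. By (\ref{skeleton}) it is nondegenerate. Thus every class of rank at least two is the class of a vector bundle.

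On the other hand, no vector bundle has the rank one class
\[
1+(1-t)^2 .
\]
To see this, suppose $M$ is such a bundle. By restriction we may assume $N=2$, and we may assume (\ref{refl}). Then $x_2$ acts injectively on $F_0/M$, so $M/Mx_2$ embeds in $F_0/F_0x_2$ and has no finite dimensional submodule other than zero. It defines a line bundle of class $1$ on $\PP^1$, that is, the trivial one. Hence it embeds in the polynomial ring in two variables, and
\[
\dim M_n-\dim M_{n-1}\leq\max(n+1,0).
\]
Summing gives $\dim M_n\leq\binom{n+2}{2}$. But the class of $M$ requires $\dim M_n=\binom{n+2}{2}+1$ for large $n$.

\section{A Note on Holomorphic Structures}\label{holo}

Let $0<q<1$. We use the algebra of \cite{CHZ} generated by the $x_i$ and their conjugates $\xb^i$, with the central element $L=\sum x_i\xb^i$ inverted. It carries the antiholomorphic exterior derivative $\db$, which obeys the ordinary Leibniz rule and satisfies $\db^2=0$ and $\db x_i=0$.

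Let $\cL_n$ be the space of functions of degree $n$ in $x$ and degree zero in $\xb$. Then $B=\cL_0$ is the polynomial algebra of $CP_q(N)$. Let $\Omega^p$ be the span of the forms $b_0\,\db b_1\cdots\db b_p$ with $b_i\in B$. A {\em holomorphic bundle with polynomial coefficients} is a finitely generated projective right $B$-module with a flat connection for the complex $(\Omega^\bullet,\db)$.

The commutation relations give $\xb^ix_i=L_i-q^2L_{i-1}$, where $L_i=\sum_{k\leq i}x_k\xb^k$. Hence also $L=\sum q^{2(N-i)}\xb^ix_i$. Iterating the two expressions for $L$, we find for each $n\geq0$
\begin{equation}\label{unity}
1=\sum_u x^u\,y_u=\sum_u y'_u\,x^u,\qquad y_u,\,y'_u\in\cL_{-n},
\end{equation}
where $x^u$ runs over the ordered monomials of degree $n$.

It follows that $\cL_n\cL_{-n}=B$ for all $n\in\Z$. So $\cL_n$ is finitely generated and projective, and multiplication identifies $\cL_n\otimes_B\Omega^p$ with $\cL_n\Omega^p$. For $n\geq 0$, $w\in\cL_n$ and $w'\in\cL_{-n}$, (\ref{unity}) gives
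\[
\db w=\sum_u x^u\,\db(y_uw),\qquad \db w'=\sum_u y_u'\,\db(x^uw').
\]
Thus $\db$ is a flat connection on every $\cL_n$. These are the standard holomorphic line bundles \cite{KM}.

A nondegenerate matrix $\psi$ acts by left multiplication as a map
\begin{equation}\label{psiL}
\bigoplus_j\cL_{-a_j}\longrightarrow\bigoplus_i\cL_{-b_i},
\end{equation}
and this map commutes with $\db$. For large $n$ there are homogeneous rows $w_{j,u}$ over $A$ such that $w_{j,u}\psi$ has $x^u$ in the $j$-th place and zero elsewhere. By (\ref{unity}), the matrix whose $j$-th row is $\sum_u y'_uw_{j,u}$ is a left inverse of (\ref{psiL}). The cokernel of (\ref{psiL}) is therefore projective, and it inherits a flat connection.

Two facts about the $C^*$-completion $C(CP_q(N))$ of $B$ now finish the proof of (III).

First, $t^n\mapsto[\cL_{-n}]$ identifies (\ref{K0}) with the $K_0$-group of this $C^*$-algebra \cite{ABL}. The rank becomes the dimension of the fibre at the classical point.

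Second, $C(CP_q(N))$ is the $C^*$-algebra of a graph without cycles \cite{HS}. It is therefore an AF algebra, and its finitely generated projective modules are determined up to isomorphism by their classes.

Given such a module of rank at least two, form the analogue of (\ref{realize}) with (\ref{psiL}) in place of (\ref{psi}). This is a holomorphic bundle with the same class, so its completion is isomorphic to the given module.

\section{The Poisson Limit}\label{Poisson}

For $q=e^{\hbar}$ the holomorphic coordinates $z_a=x_0^{-1}x_a$ have the Poisson brackets $\{z_a,z_b\}=z_az_b$ for $a<b$ \cite{CHZ}. This structure vanishes exactly on the coordinate lines. In general a sheaf need not be detected on the zero locus, which may even be empty, so the argument of Sec.~\ref{lines} is not available. We shall show that the zero locus nevertheless detects the cokernels of general maps.

\subsection{Quantized Projective Varieties}

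Let $X$ be a smooth connected complex projective variety of dimension $N$, with homogeneous coordinate ring $R$. For $X=\PP^N$ we take the polynomial ring. A {\em quantization} of $X$ is a graded $\C[[\hbar]]$-algebra $\bA$, free of finite rank in each degree, with $\bA/\hbar\bA=R$. It is noetherian, since $R$ is.

From now on $A=\bA[\hbar^{-1}]$. This is an algebra over the field $K=\C((\hbar))$, and dimensions of $A$-modules are taken over $K$. Sheaves and epimorphisms are defined as before. A {\em quantization of a vector bundle} $F$ on $X$ is a module $M=\bM[\hbar^{-1}]$, where $\bM$ is an $\bA$-module without $\hbar$-torsion and $\bM/\hbar\bM$ defines the sheaf $F$. We put $\rk M=\rk F$.

The commutator of $\bA$ induces a Poisson bracket on $R$. On fractions of degree zero this gives a Poisson bivector $\pi$ on $X$. Let $Z$ be its zero locus and $d=\max(1,\dim Z)$. A closed subvariety $Y\subset X$ is {\em coisotropic} if its ideal sheaf is closed under the bracket. In that case
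\begin{equation}\label{cois}
\pi(N^*_pY)\subset T_pY
\end{equation}
at the smooth points $p$ of $Y$, where $N_p^*Y$ is the conormal space.

We use Gabber's theorem \cite{Ga} in the following form. If $\bT$ is a finitely generated left or right $\bA$-module without $\hbar$-torsion, then the radical of the annihilator of $\bT/\hbar\bT$ in $R$ is closed under the bracket. By the Leibniz rule, the support of $\bT/\hbar\bT$ in $X$ is then coisotropic.

It follows that, for any $\bA$-module $\bT$,
\begin{equation}\label{crit}
\begin{array}{c}
\text{\em if the support of $\bT/\hbar\bT$ in $X$ contains no nonempty}\\
\text{\em coisotropic subvariety, then $\bT[\hbar^{-1}]$ is finite dimensional.}
\end{array}
\end{equation}
Indeed, let $\bT'$ be the quotient of $\bT$ by its $\hbar$-torsion. The support of $\bT'/\hbar\bT'$ is coisotropic and lies in that of $\bT/\hbar\bT$, so it is empty. By Nakayama's lemma $\bT'$ vanishes in large degrees.

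\subsection{Coisotropic Subvarieties}\label{jets}

Let $G$ be a vector bundle of rank $\rho$ on $X$. Let $D$ be a closed subvariety of its total space which, in suitable algebraic local trivializations, has the form $U\times D_0$. We assume that $D_0\subset\C^\rho$ has codimension greater than $d$. Let $V$ be a linear space of sections of $G$ which generates the jets of order $m=2N$ at every point.

We claim that {\em for almost every $\sigma\in V$, the locus $\sigma^{-1}(D)$ contains no nonempty coisotropic subvariety.}

The pairs $(p,\sigma)$ with $p\in Z$ and $\sigma(p)\in D$ form a variety of dimension less than $\dim V$. We may therefore assume that $\sigma^{-1}(D)$ does not meet $Z$.

The loci on which $\pi$ has at most a given rank are Poisson subvarieties. So are the components and the singular locus of any Poisson subvariety \cite{Po}. Hence $X\setminus Z$ is a finite union of smooth locally closed Poisson subvarieties $S$, on each of which $\pi$ has a constant rank $2s\geq2$. Cover each $S$ by countably many Darboux charts, each lying in a trivializing set $U$, with coordinates
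\[
u_1,\dots,u_s,\ y_1,\dots,y_s,\ w,\qquad \pi=\sum_a\partial_{u_a}\wedge\partial_{y_a}.
\]
The symplectic leaves in a chart are the sets on which $w$ is constant. Also write $D_0$ as a finite union of smooth locally closed subvarieties $\Sigma$. Each has codimension at least two.

Suppose that $\sigma^{-1}(D)$ contains a nonempty coisotropic subvariety $Y$. Then $Y$ has a nonempty smooth analytic open subset $Y^\circ$ with three properties: it lies in one chart, $\sigma$ maps it into one $\Sigma$, and $w$ has constant rank on it. A fibre $C$ of $w|_{Y^\circ}$ is a submanifold of a leaf, with
\[
T_pC=T_pY\cap\im\pi_p .
\]
The annihilator of this space in $T_p^*X$ is $N^*_pY+\ker\pi_p$. Its symplectic orthogonal in the leaf is therefore $\pi(N_p^*Y)$, which lies in $T_pC$ by (\ref{cois}). So $C$ is coisotropic in the leaf.

By the local normal form of coisotropic submanifolds, $C$ contains a Lagrangian germ $\Lambda$ of the leaf. We have found a Lagrangian germ with
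\begin{equation}\label{lag}
\sigma(\Lambda)\subset\Sigma .
\end{equation}

It remains to show that (\ref{lag}) is exceptional. After one of the $2^s$ substitutions which replace some of the pairs $(u_a,y_a)$ by $(y_a,-u_a)$, the germ $\Lambda$ is given near a point $u^0$ by
\[
y=\partial\Phi/\partial u,\qquad w=w^0 .
\]
Its $m$-jet is determined by $u^0$, $w^0$ and the Taylor coefficients of $\Phi$ of orders $1,\dots,m+1$. These parameters $\lambda$ range over a complex manifold of dimension at most
\begin{equation}\label{param}
N+\binom{s+m+1}{s}.
\end{equation}

Consider the map which sends $(\lambda,\sigma)$ to the $m$-jet of $\sigma|_\Lambda$ in the variables $u-u^0$. It is holomorphic, and for fixed $\lambda$ it is linear and onto. So it is a submersion. The $m$-jets of maps with values in $\Sigma$ form a submanifold of codimension at least
\begin{equation}\label{cond}
2\binom{s+m}{s}.
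\end{equation}
Now
\[
2\binom{s+m}{s}-\binom{s+m+1}{s}=\binom{s+m}{s}\,\frac{m+1-s}{m+1}\ \geq\ m+1-s\ >\ N ,
\]
so (\ref{cond}) exceeds (\ref{param}). The pairs $(\lambda,\sigma)$ which satisfy (\ref{lag}) to order $m$ thus form a manifold of dimension less than $\dim V$. Its image in $V$ has measure zero. There are only countably many choices of chart, substitution and $\Sigma$, and the claim follows.

\subsection{Bundles of Small Rank}

We can now prove (IV). Let $M=\bM[\hbar^{-1}]$ and $M'=\bM'[\hbar^{-1}]$ quantize vector bundles $F$ and $F'$ with $\rk F-\rk F'\geq d$. Take $G=F^*\otimes F'(n)$, and let $D$ consist of the maps which are not onto. Its codimension is $\rk F-\rk F'+1>d$.

For large $n$ the sections of $G$ generate the $2N$-jets, and they are the elements of degree $n$ of $\Hom_R(\bM/\hbar\bM,\bM'/\hbar\bM')$. They also lift to maps $\bM\to\bM'(n)$. In fact the obstruction lies in $\Ext^1_{\bA}(\bM,\bM')_n$, and there is an injection
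\[
\Ext^1_{\bA}(\bM,\bM')/\hbar\ \hookrightarrow\ \Ext^1_R(\bM/\hbar\bM,\bM'/\hbar\bM').
\]
The right side is finite dimensional because $F$ is locally free. By Nakayama's lemma the obstruction group vanishes for large $n$.

Choose $\sigma$ as in Sec.~\ref{jets} and lift it. The cokernel of the lift, reduced modulo $\hbar$, has support $\sigma^{-1}(D)$. By (\ref{crit}) the lift is an epimorphism $M\to M'(n)$. By openness, so is a general map. This is the first part of (IV).

Now let $X=\PP^N$. Lifting the Koszul resolution from $R$ to $\bA$ shows that $A$ has global dimension $N+1$ and satisfies (\ref{gor}) over $K$. It is a noetherian domain with Hilbert series $(1-t)^{-N-1}$. Hence the definitions of class and vector bundle, and all of Sec.~\ref{matrices}, apply without change. For $k\geq d$, the first part of (IV) for left modules shows that $k+1$ general forms of large degree give a nondegenerate column. This gives an indecomposable bundle of rank $k$.

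To realize a class of rank $r>d$, write it in the form (\ref{band}) with $k=d$ and $\nu=2N$. Let $G$ be the sum of the line bundles $\cO(a_j-b_i)$ over the band $j\leq i\leq j+k$. Its sections generate the $2N$-jets. Let $D_0$ be the cone of numerical band matrices whose columns are linearly dependent.

The band matrices with constant diagonals, $\psi_{ij}=c_{i-j}$, form a linear space of dimension $k+1$. If $c_l$ is the first nonzero constant, then the rows $l+1,\dots,l+s$ form an invertible triangular matrix. So this linear space meets $D_0$ only at the origin, and $D_0$ has codimension at least $k+1>d$.

Choose a band matrix over $R$ as in Sec.~\ref{jets} and lift its entries to $\bA$. By (\ref{crit}), applied to the cokernel of the dual map, the lift is nondegenerate. Then (\ref{realize}) is a vector bundle with the prescribed class. This completes the proof of (IV).

The bound $\rk M-\rk M'\geq d$ cannot be lowered. Given $1\leq d\leq N$, consider the relations
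\[
x_ix_j=e^{\hbar c_{ij}}x_jx_i ,
\]
where the antisymmetric matrix $c$ vanishes for $i,j\leq d$ and is otherwise generic. In the chart $x_i\neq0$ the bracket is $\{z_a,z_b\}=(c_{ab}+c_{bi}+c_{ia})z_az_b$. So $Z$ is the union of a $\PP^d$ and of coordinate lines. The algebra $A$ has the commutative quotient $K[x_0,\dots,x_d]$, in which any $d$ forms of positive degree generate an ideal of infinite codimension. Hence there is no epimorphism $\cO^d\to\cO(n)$ with $n>0$.

At the other extreme, $Z$ is a curve for $CP_q(N)$. For the elliptic algebras of Sklyanin type in $N+1$ variables it is an elliptic curve, together with four points when $N=3$ \cite{FO}. In both cases $d=1$. These spaces carry nontrivial bundles of rank one, and bundles of rank two with any prescribed class, in every dimension.

\begin{thebibliography}{99}
\bibitem{CHZ} C.-S. Chu, P.-M. Ho and B. Zumino, Geometry of the quantum complex projective space $CP_q(N)$, Z. Phys. C 72 (1996).
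\bibitem{OSS} C. Okonek, M. Schneider and H. Spindler, {\em Vector Bundles on Complex Projective Spaces}, Birkh\"auser, 1980.
\bibitem{Har} R. Hartshorne, Varieties of small codimension in projective space, Bull. Amer. Math. Soc. 80 (1974).
\bibitem{AR} M. F. Atiyah and E. Rees, Vector bundles on projective 3-space, Invent. Math. 35 (1976).
\bibitem{LB} L. Le Bruyn, Moduli spaces for right ideals of the Weyl algebra, J. Algebra 172 (1995).
\bibitem{KKO} A. Kapustin, A. Kuznetsov and D. Orlov, Noncommutative instantons and twistor transform, Comm. Math. Phys. 221 (2001).
\bibitem{DV} K. De Naeghel and M. Van den Bergh, Ideal classes of three dimensional Sklyanin algebras, J. Algebra 276 (2004).
\bibitem{NS} T. A. Nevins and J. T. Stafford, Sklyanin algebras and Hilbert schemes of points, Adv. Math. 210 (2007).
\bibitem{BDL} P. Belmans, K. De Laet and L. Le Bruyn, The point variety of quantum polynomial rings, arXiv:1509.07312.
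\bibitem{Van} M. Vancliff, On the notion of complete intersection outside the setting of skew polynomial rings, arXiv:1108.1850.
\bibitem{St} J. T. Stafford, Module structure of Weyl algebras, J. London Math. Soc. 18 (1978).
\bibitem{Ga} O. Gabber, The integrability of the characteristic variety, Amer. J. Math. 103 (1981).
\bibitem{BL} J. Bernstein and V. Lunts, On non-holonomic irreducible $D$-modules, Invent. Math. 94 (1988).
\bibitem{Br} W. Bruns, ``Jede'' endliche freie Aufl\"osung ist freie Aufl\"osung eines von drei Elementen erzeugten Ideals, J. Algebra 39 (1976).
\bibitem{KM} M. Khalkhali and A. Moatadelro, Noncommutative complex geometry of the quantum projective space, J. Geom. Phys. 61 (2011).
\bibitem{AKL} P. Aschieri, M. Khalkhali and G. Landi, Holomorphic vector bundles on the quantum projective line, arXiv:2611.23105.
\bibitem{AZ} M. Artin and J. J. Zhang, Noncommutative projective schemes, Adv. Math. 109 (1994).
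\bibitem{MS} I. Mori and S. P. Smith, B\'ezout's theorem for non-commutative projective spaces, J. Pure Appl. Algebra 157 (2001).
\bibitem{Zh} J. J. Zhang, Twisted graded algebras and equivalences of graded categories, Proc. London Math. Soc. 72 (1996).
\bibitem{ABL} F. Arici, S. Brain and G. Landi, The Gysin sequence for quantum lens spaces, arXiv:1401.6788, Sec.~3.
\bibitem{HS} J. H. Hong and W. Szyma\'nski, Quantum spheres and projective spaces as graph algebras, Comm. Math. Phys. 232 (2002).
\bibitem{Po} A. Polishchuk, Algebraic geometry of Poisson brackets, J. Math. Sci. 84 (1997).
\bibitem{FO} B. L. Feigin and A. V. Odesskii, Vector bundles on an elliptic curve and Sklyanin algebras, Amer. Math. Soc. Transl. Ser. 2, 185 (1998).
\end{thebibliography}

\end{document}
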